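\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\prob}[1]{\textsc{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{Cycle Merging Never Gets Stuck in Hexagonal Solid Grid Graphs, and Hamiltonicity is Easy When They Have Few Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arkin et al.~\cite{Arkin} conjectured that \prob{Hamiltonicity of Hexagonal Solid Grid Graphs} can be solved in polynomial time by merging the cycles of a 2-factor. We prove that such a merging process always exists: in a Hamiltonian hexagonal solid grid graph, \emph{every} 2-factor can be turned into a Hamiltonian cycle by flipping straight strips of pixels, without ever increasing the number of cycles. The same argument shows that no solid gadget simulates a breakable vertex of degree at least~$4$, which rules out the kind of gadget used to prove the thin case NP-complete. We also decide Hamiltonicity in time $2^k n^{O(1)}$, where $k$ counts the bends of a three-dimensional region associated with the graph. We do not settle the conjecture itself.
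\end{abstract}

\section{Introduction}

Hamiltonicity is NP-complete in square grid graphs \cite{IPS}, but Umans and Lenhart \cite{UL} showed that it is polynomially solvable when the graph is \emph{solid}, that is, has no holes. Their proof has a structural part and an algorithmic part. The first says that a 2-factor with too many cycles can always be improved by a sequence of flips along strips of pixels. The second finds such a sequence quickly. Sheffield \cite{Sheffield} later recast and extended this work using height functions.

Arkin et al.~\cite{Arkin} conjectured that the hexagonal solid case is polynomial as well. After the work of Demaine and Rudoy \cite{DR}, it is the last open entry in their classification of grid graphs. Demaine and Rudoy report that the square-grid arguments do not carry over directly. The same graphs are studied in chemistry as benzenoid systems, where a necessary condition for Hamiltonicity is known \cite{HZ}.

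\paragraph*{Our Results}
We prove the structural part for all hexagonal solid grid graphs. We obtain an efficient algorithm only for a subclass, so the conjecture remains open. The subclass contains graphs of arbitrarily large treewidth. Table~\ref{tab:results} places these results beside the known ones.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Hexagonal thin & Hexagonal solid \\
\hline\hline
Merging by strip flips & --- & \textbf{Always possible} \\
\hline
Breakable vertex of degree $\ge 4$ & Gadget exists \cite{DR} & \textbf{No gadget exists} \\
\hline
Hamiltonicity, $k$ bends & --- & \textbf{Time} $\boldsymbol{2^k n^{O(1)}}$ \\
\hline
Hamiltonicity, in general & NP-complete \cite{DR} & Open \\
\hline
\end{tabular}
\caption{Thin and solid hexagonal grid graphs. The bold entries are proved here.}
\label{tab:results}
\end{table}

Our main tool is the classical picture of a lozenge tiling as a surface made of cubes \cite{Thurston,Propp}. The algorithm ends in a call to \prob{Tree-Residue Vertex-Breaking} \cite{TRVB}, and hence to Lov\'asz's matroid parity algorithm \cite{Lovasz}. Matroid parity has been applied to Hamiltonicity before: in thin polygonal grid graphs \cite{DR}, and in plane cubic graphs when certain faces are prescribed to lie inside or outside the cycle \cite{BFFS}. In both settings the decisions are attached to faces and represented in the plane. Our reduction instead uses the incidences between points and lines in three dimensions, which lets it handle large groups of pixels whose decisions depend on one another.

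Section~\ref{sec:terms} sets up the surfaces. Section~\ref{sec:merge} treats cycle merging, Section~\ref{sec:gadget} treats gadgets, and Section~\ref{sec:algo} gives the algorithm. Section~\ref{sec:end} describes what is still missing.

\section{Grid Graph and Surface Terminology}
\label{sec:terms}

\begin{definition}
A \defn{hexagonal grid graph} is a finite induced subgraph of the tiling of the plane by regular hexagons. A face that is a hexagon of the tiling is a \defn{pixel}. The graph is \defn{solid} if all of its bounded faces are pixels.
\end{definition}

Throughout, $G$ is a connected hexagonal solid grid graph with $n$ vertices. For each edge of the tiling with exactly one endpoint in $G$, attach a short \defn{stub} at that endpoint. A thin neighborhood of $G$ and its pixels is a disk, and we let the stubs end on its boundary. The edges and stubs cut this disk into \defn{cells}. Each cell is a pixel or an \defn{outer cell}, and lies in a single hexagon. Three cells meet at every vertex.

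To treat graphs and gadgets together, we allow paths to enter through some of the stubs.

\begin{definition}
Fix a set of stubs, called \defn{ports}. A \defn{cover} is a set $F$ consisting of all the ports and some edges of $G$, which meets every vertex exactly twice. The members of $F$ are \defn{used}, and all other edges and stubs are \defn{unused}. We write $\gamma(F)$ for the number of cycles in $F$.
\end{definition}

When there are no ports, the covers are the 2-factors of $G$. We always assume that a cover exists.

Let $x,y,z$ be the unit vectors of $\mathbb Z^3$ and let $u=x+y+z$. The letters $d,e$ denote distinct members of $\{x,y,z\}$. Identify the hexagons of the tiling with the classes $[p]=p+\mathbb Z u$, so that the neighbors of $[p]$ in cyclic order are
\[
[p+x],\quad [p-z],\quad [p+y],\quad [p-x],\quad [p+z],\quad [p-y].
\]
The \defn{points} of a cell are the members of the class of its hexagon. The points of the three cells at a vertex form a \defn{staircase} $\dots,\,p,\,p+d,\,p+d+e,\,p+u,\,\dots$, which is ordered by coordinate sum. The next two lemmas are standard \cite{Thurston,Propp}. We include the short proofs to fix our conventions.

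\begin{lemma}
\label{lem:lift}
One can fix a point of each outer cell so that the following holds. Covers $F$ correspond bijectively to the ways of extending this choice to a point $F(h)$ of every cell $h$, such that the three points at each vertex are consecutive in its staircase. The points on the two sides of an edge differ by some $\pm d$ if the edge is used, and by some $\pm(d+e)$ if it is not.
\end{lemma}

\begin{proof}
Given $F$, when crossing from $[p]$ to $[p+d]$, add $d$ if the edge or stub crossed is used, and add $d-u$ otherwise. The three crossings around a vertex have directions $x,y,z$ in some order, and exactly one is unused, so their increments sum to zero. Since the cells fill a disk, the increments determine the points up to a common multiple of $u$. The increments across stubs do not depend on $F$, so we can give all covers the same points on the outer cells. Conversely, among three consecutive points of a staircase, exactly two pairs differ by a unit vector. Thus every extension defines a cover.
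\end{proof}

A point $p$ of a cell $h$ is \defn{filled} in $F$ if $p=F(h)-ju$ for some $j\ge1$. The filled points of a staircase form an initial segment of it. This gives the monotonicity property that we use throughout:
\begin{equation}
\label{eq:mono}
\text{if $p,q$ belong to adjacent cells, $q-p\in\{d,\,d+e\}$, and $q$ is filled, then $p$ is filled.}
\end{equation}

Suppose that $h$ is a pixel, that $v=F(h)$, and that $v-x$, $v-y$, $v-z$ are filled. Then $v$ is the first of the three points at each vertex of $h$, so replacing $v$ by $v+u$ gives another cover. This operation, or its inverse, is a \defn{flip} of $h$. It exchanges the used and unused edges of $h$. Before the flip, the unused edges of $h$ lead to the points $v+y+z$, $v+x+z$, $v+x+y$. Afterwards they lead to $v+x$, $v+y$, $v+z$.

The triples of consecutive points in a staircase are totally ordered. Hence the cellwise minimum and maximum of two covers are covers, and there is a lowest cover and a highest cover.

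\begin{definition}
A \defn{range} is the set of covers lying cellwise between two covers $F_-\le F_+$. Its \defn{cubes} are the points filled in $F_+$ but not in $F_-$. A set $X$ of cubes is \defn{closed} if, whenever $c\in X$ and $c-d$ is a cube, also $c-d\in X$. The cubes of $G$ are those of the range of all covers.
\end{definition}

\begin{lemma}
\label{lem:closed}
The covers in a range correspond to the closed sets of cubes. Any two of them are joined by flips within the range.
\end{lemma}

\begin{proof}
The cubes filled by a cover form a closed set, by \eqref{eq:mono}. Conversely, start from $F_-$ and fill the cubes of a closed set in order of coordinate sum. When we reach $c$, each point $c-d$ is filled in $F_+$, so it is either filled in $F_-$ or is an earlier cube of the set. Each step is therefore a flip.
\end{proof}

Finally, we record the regions between the paths and cycles of a cover. Merge the outer cells across unused stubs, and call the resulting regions \defn{sectors}. There is one sector if there are no ports, and there are $2m$ sectors if there are $2m>0$ ports.

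\begin{definition}
The \defn{region graph} $\Gamma(F)$ has the pixels and sectors as its nodes. For each unused edge of $G$, it has an edge joining the nodes on the two sides.
\end{definition}

\begin{lemma}
\label{lem:rank}
The cycle space of $\Gamma(F)$ has dimension $\gamma(F)-1$ if there are no ports, and dimension $\gamma(F)$ otherwise.
\end{lemma}

\begin{proof}
Suppose that $G$ has $f$ pixels and $2m$ ports. Then $G$ has $n+f-1$ edges, of which $n-m$ are used. So $\Gamma(F)$ has $f+m-1$ edges. Its components are the $\gamma(F)+m+1$ regions into which $F$ cuts the disk. It has $f+1$ nodes if $m=0$, and $f+2m$ nodes otherwise. The dimension is the number of edges, minus the number of nodes, plus the number of components.
\end{proof}

\section{Cycle Merging Never Gets Stuck}
\label{sec:merge}

A \defn{strip flip} consists of flipping pixels $h_1,\dots,h_k$ in this order, where these pixels are consecutive along a straight line and the flips are all upward or all downward. The \defn{distance} between two covers is the number of points filled in exactly one of them. A strip flip is \defn{toward} $F^*$ if each of its flips reduces the distance to $F^*$.

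In this section we prove

\begin{theorem}
\label{thm:merge}
Let $F$ and $F^*$ be 2-factors of $G$ with $\gamma(F)>\gamma(F^*)$. Then $F$ admits a strip flip toward $F^*$ that does not increase the number of cycles.
\end{theorem}

\noindent and deduce

\begin{corollary}
\label{cor:merge}
Every 2-factor of $G$ can be transformed into one with the minimum possible number of cycles by strip flips that never increase the number of cycles. The sequence uses $O(n^{3/2})$ flips in total, and no pixel is flipped in both directions. In particular, if $G$ is Hamiltonian, then the sequence ends in a Hamiltonian cycle.
\end{corollary}

The idea is that surplus cycles of $F$ produce a cycle of $\Gamma(F)$ that $F^*$ destroys. We follow that cycle downhill to a crease of the surface, and then fill the crease.

\subsection{Finding a Strip}

\begin{lemma}
\label{lem:slide}
Let $F$ and $F^*$ be covers. Let $C$ be a cycle of $\Gamma(F)$, or a path of $\Gamma(F)$ between two sectors, and suppose that $C$ crosses an edge used by $F^*$. Then $F$ admits a strip flip $h_1,\dots,h_k$ toward $F^*$ with $h_k$ on $C$. Up to renaming the axes and reflecting through the origin, the strip fills the points $v-(k-1)z,\dots,v-z,v$, and $C$ leaves $h_k=[v]$ toward $[v-x]$ and $[v-y]$.
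\end{lemma}

\begin{proof}
The covers disagree on an edge crossed by $C$, so they have different points on a cell beside that edge. This cell is a pixel on $C$. The reflection $p\mapsto-p$ exchanges up and down, so we may assume that $F^*(h)>F(h)$ for some pixel $h$ on $C$. Among all such pixels, choose one for which $v=F(h)$ has the smallest coordinate sum. The point $v$ is filled in $F^*$ but not in $F$.

Each of the two edges of $C$ at $h$ leads to a cell whose point has the form $v\pm(d+e)$. Suppose that one leads to $v-d-e$. By \eqref{eq:mono}, this point is filled in $F^*$. Its cell is then a pixel on $C$ where $F^*$ is higher than $F$, contrary to the choice of $h$. So both edges lead upward. After renaming the axes, they lead to $v+y+z$ and $v+x+z$. Subtracting $u$ shows that $v-x$ and $v-y$ are filled in $F$.

Let $v_i=v-iz$, and let $k\ge1$ be least such that $v_k$ is filled in $F$. By \eqref{eq:mono}, each of $v_0,\dots,v_{k-1}$ is filled in $F^*$. These points are not filled in $F$, so they belong to pixels; in particular, $k$ is finite. Applying \eqref{eq:mono} along the two sides shows that $v_i-x$ and $v_i-y$ are filled in $F$ for all $i<k$. We can therefore fill $v_{k-1},\dots,v_0$ by successive flips.
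\end{proof}

\subsection{The Effect of a Strip}
\label{sec:strip}

We regard a cover as a system of disjoint curves in the disk. A \defn{reconnection} takes two arcs that face each other across a region, cuts them, and joins the four ends in the other noncrossing way. If the two arcs lie on different closed curves, it merges them. In a system of closed curves, it otherwise splits one curve in two.

Consider the strip of Lemma~\ref{lem:slide}. Let $r_0,\dots,r_k$ be its \defn{rungs}, so that $r_{i-1}$ and $r_i$ are opposite edges of $h_i$. On the left side, $k+2$ edges or stubs leave the strip. We call them $\ell_0,\dots,\ell_{k+1}$, where $\ell_0$ is at the end of $r_0$, $\ell_{k+1}$ is at the end of $r_k$, and $\ell_i$ is at the remaining left vertex of $h_i$ for $1\le i\le k$. Define $\ell'_0,\dots,\ell'_{k+1}$ on the right side in the same way. All of these are used both in $F$ and in the cover $F'$ obtained by the strip flip.

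In $F$, the unused edges of the strip are $r_0$ and, for each $i$, the two edges of $h_i$ that touch $r_i$. In $F'$, they are $r_k$ and, for each $i$, the two edges of $h_i$ that touch $r_{i-1}$. So the connections made inside the strip are
\begin{align*}
F:&\qquad \ell_0\ell_1,\quad \ell'_0\ell'_1,\quad\text{and}\quad \ell_i\ell'_i \ \text{ for } 2\le i\le k+1;\\
F':&\qquad \ell_k\ell_{k+1},\quad \ell'_k\ell'_{k+1},\quad\text{and}\quad \ell_i\ell'_i \ \text{ for } 0\le i\le k-1.
\end{align*}
Thus a strip flip amounts to two reconnections, however long the strip is.

Let $s$ be the left edge of $h_k$ that touches $r_k$. Its endpoints lie on the curves of $F$ through $\ell_k$ and $\ell_{k+1}$. We can draw $C$ as a simple closed curve, or as an arc across the disk, that avoids $F$ and crosses $s$ exactly once. Therefore
\begin{equation}
\label{eq:sep}
\text{$\ell_k$ and $\ell_{k+1}$ lie on opposite sides of $C$, and hence on different curves of $F$.}
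\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
By Lemma~\ref{lem:rank}, the cycle space of $\Gamma(F)$ has larger dimension than that of $\Gamma(F^*)$. So some cycle $C$ of $\Gamma(F)$ crosses an edge used by $F^*$. Let $F'$ be the result of the strip flip given by Lemma~\ref{lem:slide}.

Let $D$ be the system of curves that agrees with $F$ outside the strip and joins $\ell_i$ to $\ell'_i$ for every $i$. One reconnection, across $r_0$, turns $F$ into $D$. A second one, between the arcs $\ell_k\ell'_k$ and $\ell_{k+1}\ell'_{k+1}$, turns $D$ into $F'$.

If the first reconnection merges two curves, then $D$ has $\gamma(F)-1$ curves, and so $\gamma(F')\le\gamma(F)$. Otherwise it splits one curve. In that case $\ell_k$ and $\ell_{k+1}$, which lie on different curves of $F$ by \eqref{eq:sep}, still lie on different curves of $D$. The second reconnection merges these, and $\gamma(F')=\gamma(F)$.
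\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:merge}]
Fix a 2-factor $F^*$ with the fewest cycles, and apply Theorem~\ref{thm:merge} for as long as the current 2-factor has more. Every flip is toward $F^*$, so no pixel is flipped in both directions, and the number of flips is at most the initial distance. Measured in multiples of $u$, the difference $F(h)-F^*(h)$ is zero on the outer cells and changes by at most one between adjacent cells. Every pixel is within $O(\sqrt n)$ steps of an outer cell, so the initial distance is $O(n^{3/2})$.
\end{proof}

\section{Solid Gadgets Cannot Simulate Large Breakable Vertices}
\label{sec:gadget}

The hardness proof for hexagonal thin grid graphs \cite{DR} is a reduction from the following problem.

\begin{problem}
In \prob{Tree-Residue Vertex-Breaking}, we are given a multigraph with some vertices marked breakable. To \emph{break} a vertex of degree $m$ is to replace it by $m$ leaves, one on each of its edges. The question is whether breaking some of the breakable vertices produces a tree.
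\end{problem}

\begin{theorem}[\cite{TRVB}]
\label{thm:trvb}
\prob{Tree-Residue Vertex-Breaking} is solvable in polynomial time if every breakable vertex has degree at most $3$. For each $m\ge4$, it is NP-complete on planar multigraphs whose vertices are all breakable and have degree $m$.
\end{theorem}

The reduction needs a gadget with $2m$ ports, numbered cyclically, two for each incident edge. A \defn{solution} of a gadget is a cover without cycles, and its \defn{pattern} is the way its paths pair up the ports. The gadget \defn{simulates a breakable vertex of degree $m$} if the patterns of its solutions are exactly
\[
\{1,2\},\{3,4\},\dots,\{2m-1,2m\}
\qquad\text{and}\qquad
\{2,3\},\{4,5\},\dots,\{2m,1\}.
\]
The degree-$6$ gadget of \cite{DR} is built around a hole. We show that a hole is necessary.

\begin{theorem}
\label{thm:gadget}
No connected hexagonal solid grid graph, with any choice of ports, simulates a breakable vertex of degree $m\ge4$.
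\end{theorem}

This follows from a constraint on all solid gadgets.

\begin{lemma}
\label{lem:patterns}
If the solutions of a solid gadget have more than one pattern, then two distinct patterns are at most two reconnections apart.
\end{lemma}

\begin{proof}
For an unused edge $s$ of a cover $F$, write $F^s$ for the system of curves obtained by reconnecting across $s$. In the notation of Section~\ref{sec:strip}, let $s'$ be the right edge of $h_1$ that touches $r_0$. Then
\begin{equation}
\label{eq:same}
\text{$F^s$ and $(F')^{s'}$ make the same connections inside the strip.}
\end{equation}
Indeed, each arises from the parallel arcs $\ell_i\ell'_i$ by reconnecting arcs $k$ and $k+1$ and, further to the right, arcs $0$ and $1$.

Choose solutions $F_0$ and $F^*$ that have different patterns and are at minimum distance. A pattern is determined by the partition of the sectors into $m+1$ regions. Since the two partitions differ and have equally many parts, some two sectors are connected in $\Gamma(F_0)$ but not in $\Gamma(F^*)$. Apply Lemma~\ref{lem:slide} to a path between them. Call the resulting cover $F_1$, and call the two edges of \eqref{eq:same} $s_0$ and $s'_0$. By \eqref{eq:sep}, the edge $s_0$ joins two different paths of $F_0$. So $F_0^{s_0}$ has no closed curve. Let $\pi$ be its pattern.

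We maintain the following invariant for $j\ge1$: the cover $F_j$ is one reconnection away from a system with pattern $\pi$ and no closed curve. It holds for $j=1$ by \eqref{eq:same}.

Suppose that $F_j$ is not a solution. Then that reconnection split a cycle off a path, so $F_j$ has exactly one cycle and its paths have pattern $\pi$. By Lemma~\ref{lem:rank}, the graph $\Gamma(F_j)$ has a cycle $C$, whereas $\Gamma(F^*)$ is a forest. Apply Lemma~\ref{lem:slide} to $C$, obtaining $F_{j+1}$ and edges $s_j,s'_j$. No path between ports lies inside the closed curve $C$. So \eqref{eq:sep} shows that $s_j$ joins the cycle of $F_j$ to a path. Thus $F_j^{s_j}$ has pattern $\pi$ and no closed curve, and \eqref{eq:same} gives the invariant for $F_{j+1}$.

Each step reduces the distance to $F^*$, so some $F_j$ with $j\ge1$ is a solution. By the minimality of our pair, it has the same pattern as $F^*$. This pattern and the pattern of $F_0$ are each one reconnection away from $\pi$.
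\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
Join the ports outside the disk in the pairs $\{1,2\},\{3,4\},\dots$. One of the two required patterns then gives $m$ closed curves, and the other gives one. A reconnection changes this number by one, so Lemma~\ref{lem:patterns} forces $m-1\le2$.
\end{proof}

\section{Hamiltonicity with Few Bends is Easy}
\label{sec:algo}

From now on there are no ports. The cubes of $G$ form a region in three dimensions, and our parameter measures how far this region is from being made of flat sheets.

\begin{definition}
A \defn{$de$-plate} is a set of four cubes $c$, $c+d$, $c+e$, $c+d+e$. A \defn{bend} is a cube that lies in two plates that are not parallel.
\end{definition}

\begin{theorem}
\label{thm:algo}
\prob{Hamiltonicity of Hexagonal Solid Grid Graphs} can be solved in time $2^k n^{O(1)}$ on graphs with $k$ bends.
\end{theorem}

Graphs without bends can contain large flexible regions. For example, take an $a\times b$ parallelogram of pixels and add every second hexagon of the ring around it. All of the added edges are forced, so the unused edges of a 2-factor form an arbitrary perfect matching of the parallelogram. The cubes form a single flat $a\times b$ sheet, and the treewidth is $\Omega(\min(a,b))$.

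To prove Theorem~\ref{thm:algo}, we reduce each range without bends to \prob{Tree-Residue Vertex-Breaking}. A solution of the resulting instance need not describe a 2-factor. The main work is to show that it can be rearranged into one that does.

\subsection{Reduction}

Fix a range without bends. By \eqref{eq:mono}, if $c$ and $c+d+e$ are cubes, then so are $c+d$ and $c+e$, and the four form a plate. Similarly, if $c$ and $c+u$ were both cubes, then $c+x+y$ and $c+x+z$ would be cubes, making $c$ a bend. So each pixel has at most one cube.

Call a point \defn{even} or \defn{odd} according to its coordinate sum. Parity changes exactly across used edges. After a translation by $u$ if necessary, the points fixed on the outer cells are even. Let $B(F)$ be the subgraph of $\Gamma(F)$ on the pixels $h$ with $F(h)$ odd. The 2-factor $F$ is the boundary of the union of these pixels. Hence $F$ is a Hamiltonian cycle if and only if $B(F)$ is a tree.

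Let $\Omega$ be the set of odd points that equal $F(h)$ for some pixel $h$ and some $F$ in the range. A \defn{line} is a maximal sequence of points of $\Omega$ with constant difference $x+y$, $x+z$, or $y+z$. A line may consist of a single point, and we keep its direction as part of its identity. So each point of $\Omega$ lies on exactly three lines.

Let $X$ be any set of cubes, closed or not. Call a point \defn{filled} if it belongs to $X$ or is filled in $F_-$. Call $p\in\Omega$ \defn{chosen} if $p-u$ is filled and $p$ is not. Each cube $c$ controls exactly one point $p(c)\in\Omega$:
\begin{itemize}
\item if $c$ is even, then $p(c)=c+u$, and this point is chosen when $c\in X$;
\item if $c$ is odd, then $p(c)=c$, and this point is chosen when $c\notin X$.
\end{itemize}
All other points of $\Omega$ are always chosen. Let $H(X)$ be the bipartite incidence graph between the chosen points and \emph{all} of the lines.

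The reduction outputs the incidence graph between $\Omega$ and the lines, with the points $p(c)$ marked breakable. These have degree $3$ and are pairwise nonadjacent. Breaking a point differs from deleting it only by some leaves attached to lines. So the output is a ``yes'' instance if and only if $H(X)$ is a tree for some $X$.

\begin{lemma}
\label{lem:faithful}
If $X$ is the closed set of a 2-factor $F$, then $H(X)$ is a tree if and only if $F$ is a Hamiltonian cycle.
\end{lemma}

\begin{proof}
The chosen points correspond to the nodes of $B(F)$. By \eqref{eq:mono}, the chosen points on each line are consecutive. The edges of $B(F)$ are exactly the pairs of consecutive chosen points on a line.

We claim that every line has a chosen point. This holds for at least one 2-factor in the range, by the definition of $\Omega$. When a flip removes an odd point, the three unused edges of its pixel lead to three other chosen points, one on each of its lines. So no flip empties a line, and the claim follows from Lemma~\ref{lem:closed}.

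Thus $H(X)$ arises from $B(F)$ by replacing the nonempty path on each line with a star. This preserves both the number of components and the difference between the numbers of nodes and edges.
\end{proof}

\subsection{Removing Inversions}

Call the plate with corners $c$ and $c+d+e$ \defn{inverted} if $c\notin X$ and $c+d+e\in X$. Our argument relies on the fact that, without bends, the lines leaving a plate stop immediately on one side.

\begin{lemma}
\label{lem:short}
Let $c$ be a cube in an $xy$-plate. If $c$ is even, then $c+u$ is the highest point of its $(y+z)$-line, and $c+x$ is also on that line. If $c$ is odd, then $c$ is the lowest point of its $(y+z)$-line, and $c+y+z$ is also on that line. The same holds with $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
Suppose that $c$ is even. Just after a flip fills $c$, both $c+u$ and $c+x$ are chosen, so both are in $\Omega$. If $c+u+y+z$ were in $\Omega$, then $c+y+z$ would be filled in some 2-factor of the range. By \eqref{eq:mono} it is not filled in $F_-$, so it would be a cube. Then $c$ would lie in a $yz$-plate and be a bend.

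Suppose that $c$ is odd. Just before a flip fills $c$, both $c$ and $c+y+z$ are chosen. If $c-y-z$ were in $\Omega$, it would be unfilled in some 2-factor of the range but filled in $F_+$. It would then be a cube, and again $c$ would be a bend.
\end{proof}

\begin{lemma}
\label{lem:uncross}
If $H(X)$ is a tree for some $X$, then it is a tree for some $X$ with no inverted plate.
\end{lemma}

\begin{proof}
Suppose that $H(X)$ is a tree and, after renaming the axes, that some $xy$-plate is inverted. We construct a set $X'$ of the same size, with smaller total coordinate sum, such that $H(X')$ is a tree. Repeating this proves the lemma.

Write $a=x+y$, and let $I$ be the set of cubes $c\notin X$ with $c+a\in X$. Join each even $c\in I$ to those of $c+x$ and $c+y$ that are in $I$. Let $K$ be a connected component of the resulting graph. The coordinate sums in $K$ take at most two consecutive values, so $K$ and $K+a$ are disjoint. Put
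\[
X'=(X\cup K)\setminus(K+a).
\]
For each $c\in K$, exactly one of $p(c)$ and $p(c+a)$ is chosen by $X$, and $X'$ chooses the other. So $H(X)$ and $H(X')$ have the same numbers of nodes and edges, and it is enough to show that $H(X')$ is connected.

The points $p(c)$ and $p(c+a)=p(c)+a$ lie on the same $a$-line. Let $L$ and $L'$ be their respective $(y+z)$-lines. We claim that one of the following holds:
\begin{enumerate}
\item[(i)] $L$ and $L'$ are leaves in both $H(X)$ and $H(X')$; or
\item[(ii)] $L$ and $L'$ are joined by a path that lies in both $H(X)$ and $H(X')$.
\end{enumerate}

\emph{Suppose that $c$ is even}, and let $q=c+x$. This is an odd cube of the plate, so Lemma~\ref{lem:short} gives $L=\{q,\,c+u\}$.

If $q\in K$, then likewise $L'=\{q+a,\,c+a+u\}$. On these two lines, $X$ chooses only $q$ and $c+a+u$, while $X'$ chooses only $c+u$ and $q+a$. This is (i).

If $q\notin K$, then $q\notin I$. The line $L$ is not isolated in $H(X)$, and $c+u$ is not chosen. So $q$ is chosen, which means that $q\notin X$. Now consider $q+a$, which lies on $L'$ by Lemma~\ref{lem:short}. It is not filled in $F_-$, by \eqref{eq:mono}, and it is not in $X$, since $q\notin I$. The point $q+a-u=q-z$ is filled in $F_+$. It is not a cube, since otherwise $q-z$ and $q+y$ would span a $yz$-plate through $q$. So it is always filled, and $q+a$ is chosen. The exchange affects neither $q$ nor $q+a$, and these points share an $a$-line. This is (ii).

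\emph{Suppose that $c$ is odd}, and let $q=c-x$. If $q\in K$, the previous case applied to $q$ gives (i). So assume that $q\notin K$, and hence $q\notin I$. The point $q+a=c+y$ is an even cube of the plate, so $L'=\{c+a,\,q+a+u\}$. Since $c+a$ is not chosen, $q+a+u$ must be, which means that $q+a\in X$. The point $q$ is filled in $F_+$. If it were unfilled now, it would be a cube in $I$, so $q$ is filled. The point $q+u=c+y+z$ lies on $L$. It is unfilled in $F_-$, and it is not a cube because $c$ is not a bend. So $q+u$ is chosen. The exchange affects neither $q+u$ nor $q+a+u$, and these points share an $a$-line. This is (ii).

The claim holds for the $(x+z)$-lines by symmetry. Delete all lines of type (i) from $H(X)$. They are leaves, so the graph remains connected. Each exchanged point is then replaced by a point on the same $a$-line, whose other remaining lines are joined to those of the old point by the unchanged paths in (ii). So the graph stays connected after the replacement. Restoring the lines of type (i) as leaves gives $H(X')$.
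\end{proof}

\begin{lemma}
\label{lem:ideal}
If $H(X)$ is a tree and no plate is inverted, then $X$ is closed.
\end{lemma}

\begin{proof}
For points of adjacent cells, we have that
\begin{equation}
\label{eq:diag}
\text{if $p+d+e$ is filled, then $p$ is filled.}
\end{equation}
If both points are cubes, this says that their plate is not inverted. Otherwise it follows from \eqref{eq:mono} applied to $F_-$ and $F_+$.

Suppose that $X$ is not closed. After renaming the axes, there are cubes $c\notin X$ and $c+z\in X$. Write $a=x+y$.

If $c$ is even, consider the $a$-line through the consecutive points $c+z$ and $c+u$. By \eqref{eq:diag}, each of its points $c+z-ja$ with $j\ge0$ is filled, and so is not chosen. For each of its points $c+u+ja$ with $j\ge0$, the point $c+ja$ is unfilled, so these are not chosen either. The line is therefore isolated in $H(X)$, a contradiction.

If $c$ is odd, then $c$ and $c+z+u$ are chosen. The point $c+x+z$ is in $\Omega$, because it is chosen just before a flip fills $c$. By \eqref{eq:diag} it is unfilled, since $c$ is. Also by \eqref{eq:diag}, the point $c+x+z-u=c-y$ is filled, since $c+z$ is. So $c+x+z$ is chosen, and likewise so is $c+y+z$. The four points
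\[
c,\qquad c+x+z,\qquad c+z+u,\qquad c+y+z
\]
form a parallelogram whose sides lie on four different lines. This is a cycle in $H(X)$, again a contradiction.
\end{proof}

\subsection{Overall Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Reject $G$ if it is disconnected or has no 2-factor; the latter is a matching problem. Otherwise, find the lowest and highest 2-factors by flipping downward and upward for as long as possible. By Lemma~\ref{lem:closed}, this takes $O(n^{3/2})$ flips. It identifies the cubes and the $k$ bends.

Try each of the $2^k$ ways of declaring the bends filled or unfilled. The closed sets consistent with a declaration are preserved by union and intersection. So, if there are any, they form a range, which we find by propagating the declaration. The cubes of this range are cubes of $G$ other than bends, so the range has no bends.

By Lemmas~\ref{lem:closed}, \ref{lem:faithful}, \ref{lem:uncross}, and~\ref{lem:ideal}, such a range contains a Hamiltonian cycle if and only if its instance of \prob{Tree-Residue Vertex-Breaking} is a ``yes'' instance. The instance has $O(n)$ vertices, and its breakable vertices have degree $3$. Theorem~\ref{thm:trvb} decides it in polynomial time.
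\end{proof}

\section{Conclusion and Further Work}
\label{sec:end}

We showed that strip flips always suffice to merge the cycles of a 2-factor in a hexagonal solid grid graph, that solid gadgets cannot simulate large breakable vertices, and that Hamiltonicity is fixed-parameter tractable in the number of bends. These results support the conjecture of Arkin et al., but they do not prove it.

Two gaps remain, and closing either one would settle the problem. First, the sequence in Corollary~\ref{cor:merge} is guided by an optimal 2-factor, which an algorithm does not know. What is needed is an efficient search through the strip flips that preserve the number of cycles, to reach one that lowers it. Second, a graph can have many bends, and Lemma~\ref{lem:short} can fail at each of them. Extending the reduction to all solid graphs would require a way to remove inversions where two sheets of cubes meet.

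\begin{thebibliography}{99}

\bibitem{Arkin}
E.~M. Arkin, S.~P. Fekete, K.~Islam, H.~Meijer, J.~S.~B. Mitchell, Y.~N\'u\~nez-Rodr\'{\i}guez, V.~Polishchuk, D.~Rappaport, and H.~Xiao.
Not being (super)thin or solid is hard: A study of grid Hamiltonicity.
\emph{Computational Geometry}, 42(6--7):582--605, 2009.

\bibitem{BFFS}
B.~Bagheri Gh., T.~Feder, H.~Fleischner, and C.~Subi.
On the algorithmic complexity of finding hamiltonian cycles in special classes of planar cubic graphs.
arXiv:1806.06713, 2018.

\bibitem{DR}
E.~D. Demaine and M.~Rudoy.
Hamiltonicity is hard in thin or polygonal grid graphs, but easy in thin polygonal grid graphs.
arXiv:1706.10046, 2017.

\bibitem{TRVB}
E.~D. Demaine and M.~Rudoy.
Tree-Residue Vertex-Breaking: a new tool for proving hardness.
In \emph{Proceedings of SWAT 2018}, pages 32:1--32:14. Full version arXiv:1706.07900.

\bibitem{HZ}
P.~Hansen and M.~Zheng.
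Hamiltonian circuits, Hamiltonian paths and branching graphs of benzenoid systems.
Les Cahiers du GERAD, G-93-04, 1993.

\bibitem{IPS}
A.~Itai, C.~H. Papadimitriou, and J.~L. Szwarcfiter.
Hamilton paths in grid graphs.
\emph{SIAM Journal on Computing}, 11(4):676--686, 1982.

\bibitem{Lovasz}
L.~Lov\'asz.
Matroid matching and some applications.
\emph{Journal of Combinatorial Theory, Series B}, 28(2):208--236, 1980.

\bibitem{Propp}
J.~Propp.
Lattice structure for orientations of graphs.
arXiv:math/0209005, 2002.

\bibitem{Sheffield}
S.~Sheffield.
Computing and sampling restricted vertex degree subgraphs and Hamiltonian cycles.
arXiv:math/0008231, 2000.

\bibitem{Thurston}
W.~P. Thurston.
Conway's tiling groups.
\emph{American Mathematical Monthly}, 97(8):757--773, 1990.

\bibitem{UL}
C.~Umans and W.~Lenhart.
Hamiltonian cycles in solid grid graphs.
In \emph{Proceedings of FOCS 1997}, pages 496--505.

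\end{thebibliography}

\end{document}
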